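\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Optimal discrete $(p,r)$-Hardy inequalities]{Optimal discrete $(p,r)$-Hardy inequalities with explicit extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the improved discrete $p$-Hardy inequality of Fischer, Keller and Pogorzelski is the endpoint $r=p$ of a family of sharp inequalities from $\ell^p$ to weighted $\ell^r$. For all $1<p<r<\infty$ we give explicit weights which cannot be increased at any point, and we determine all extremals. The weights depend on a scale parameter. It is arbitrary for $r\le 2p$, and it has to be restricted for $r\ge 2p+3/8$. For $r<2p$, the limit of large scales is an optimal weight which strictly exceeds the weight in the integral inequality of Bliss and has a series expansion with positive coefficients.
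\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 26D15; Secondary 39A12, 47J05
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Hardy's inequality for series, whose sharp constant goes back to Landau, see \cite{HLP34,KMP06}, can be read as a lower bound for the energy
\[
E(\phi)=\sum_{n=1}^\infty\abs{\nabla\phi(n)}^p,\qquad \nabla\phi(n)=\phi(n)-\phi(n-1).
\]
Let $p>1$ and $q=p/(p-1)$, and let $\mathcal D$ be the space of all $\phi\colon\NN_0\to\CC$ with $\phi(0)=0$ and $E(\phi)<\infty$. Then $E(\phi)\ge\sum_n w^H(n)\abs{\phi(n)}^p$ on $\mathcal D$, where $w^H(n)=(qn)^{-p}$. Keller, Pinchover and Pogorzelski \cite{KPP18} for $p=2$, and Fischer, Keller and Pogorzelski \cite{FKP23} for all $p>1$, replaced $w^H$ by the strictly larger weight
\[
w^{FKP}(n)=\Bigl(1-\bigl(1-\tfrac1n\bigr)^{1/q}\Bigr)^{p-1}-\Bigl(\bigl(1+\tfrac1n\bigr)^{1/q}-1\Bigr)^{p-1}.
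\]
This weight cannot be increased any further \cite{Fis24}. The positivity of its series coefficients, conjectured in \cite{FKP23}, was proved by \v{S}tampach and Waclawek \cite{SW25}, who also found other optimal weights and versions of higher order \cite{SW26}. Weighted energies and remainder terms are studied in \cite{Bar25,YZ26}. In all these results the weight is summed against the $p$-th power of $\phi$.

For integrals, Hardy's inequality is the endpoint of a scale studied by Hardy and Littlewood \cite{HL30}. Let $1<p<r<\infty$ and
\[
a=\frac rp-1,\qquad C=\frac rq\left(\frac1a\,\mathrm B\Bigl(\frac1a,\frac{r-1}{a}\Bigr)\right)^{a},\qquad w^B(x)=Cx^{a-r},
\]
where $\mathrm B$ is the beta function. Bliss \cite{Bli30} proved that
\begin{equation}\label{e:bliss}
\biggl(\int_0^\infty\abs{f'}^p\,dx\biggr)^{r/p}\ge\int_0^\infty w^B\abs f^r\,dx
\end{equation}
for all locally absolutely continuous $f$ with $f(0)=0$, and that equality holds for
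\[
u_\lambda(x)=x\bigl(1+(x/\lambda)^a\bigr)^{-1/a},\qquad\lambda>0.
\]
Accordingly, we call $w\colon\NN\to[0,\infty)$ a \emph{$(p,r)$-Hardy weight} if
\begin{equation}\label{e:main}
\biggl(\sum_{n=1}^\infty\abs{\phi(n)-\phi(n-1)}^p\biggr)^{r/p}\ge\sum_{n=1}^\infty w(n)\abs{\phi(n)}^r,\qquad\phi\in\mathcal D.
\end{equation}
By density and Fatou's lemma it is enough to require this for finitely supported $\phi$. We call $w$ \emph{optimal} if there is no other $(p,r)$-Hardy weight $W\ge w$. The closest published result for $r>p$ that we know of is due to Liao \cite{Lia15}, see also \cite{LM18}. He deduced from \eqref{e:bliss} that $w^L(n)=\int_n^{n+1}w^B\,dx$ is a $(p,r)$-Hardy weight. This weight has the sharp constant, but it lies below $w^B(n)$.

We extend the theorem of Fischer, Keller and Pogorzelski to all $r>p$. Define
\[
w_\lambda(n)=E(u_\lambda)^a\,\frac{\bigl(u_\lambda(n)-u_\lambda(n-1)\bigr)^{p-1}-\bigl(u_\lambda(n+1)-u_\lambda(n)\bigr)^{p-1}}{u_\lambda(n)^{r-1}}>0
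\]
and
\[
\lambda_0=\infty\quad\text{if } r\le2p,\qquad\quad
\lambda_0=\frac12\Bigl(16\,\frac{r-1}{p-1}\,r^{1/(p-1)}\Bigr)^{-1/a}\quad\text{if } r>2p.
\]

\begin{theorem}\label{t:main}
Let $1<p<r<\infty$ and $0<\lambda<\lambda_0$. Then, for all $\phi\in\mathcal D$,
\[
\biggl(\sum_{n=1}^\infty\abs{\phi(n)-\phi(n-1)}^p\biggr)^{r/p}\ge\sum_{n=1}^\infty w_\lambda(n)\abs{\phi(n)}^r,
\]
with equality if and only if $\phi$ is a multiple of $u_\lambda$. In particular, $w_\lambda$ is optimal. Moreover, for $\lambda=(p-1)^{1/a}$ we have $w_\lambda\to w^{FKP}$ pointwise as $r\downarrow p$.
\end{theorem}

So the inequality of \cite{FKP23} is a limiting case of Theorem~\ref{t:main}. The other two assertions of their theorem, the comparison with the classical weight and the series expansion, have their counterpart at $\lambda=\infty$.

\begin{theorem}\label{t:infty}
Let $1<p<r<2p$. Then
\[
w_\infty(n)=\frac{C}{a(1+a)}\cdot\frac{(n+1)^{r/p}-2n^{r/p}+(n-1)^{r/p}}{n^{r-1}}
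\]
is an optimal $(p,r)$-Hardy weight, and \eqref{e:main} is strict for $w=w_\infty$ and $\phi\neq0$. Furthermore, $w_\infty(n)=w^B(n)\bigl(1+\sum_{k\ge1}c_kn^{-2k}\bigr)$ with $c_k>0$. In particular, $w_\infty(n)>w^B(n)$ for all $n\in\NN$.
\end{theorem}

The restriction on $\lambda$ in Theorem~\ref{t:main} cannot be dropped.

\begin{theorem}\label{t:range}
Let $p>1$.
\begin{itemize}
\item[(a)] If $r\ge2p+3/8$, then $w_\lambda$ fails to be a $(p,r)$-Hardy weight for all large $\lambda$.
\item[(b)] If $1/2<\lambda<1$, then $w_\lambda$ fails to be a $(p,r)$-Hardy weight for all large $r$.
\end{itemize}
\end{theorem}

By (a), for a given ratio $r/p>1$ the inequality of Theorem~\ref{t:main} holds for all $p$ and all $\lambda$ if and only if $r/p\le2$. By (b), the bound $\lambda_0$ is asymptotically sharp as $r\to\infty$, since it tends to $1/2$. We do not determine the exact set of admissible $\lambda$ for a fixed pair with $r>2p$.

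\begin{example}
For $p=2$, $r=4$ and $\lambda=1$, Theorem~\ref{t:main} reads
\[
\biggl(\sum_{n=1}^\infty\abs{\phi(n)-\phi(n-1)}^2\biggr)^{2}\ge\Bigl(\frac{\pi^2}{3}-3\Bigr)\sum_{n=1}^\infty\frac{2(n+1)^2}{n^4(n+2)}\abs{\phi(n)}^4,
\]
with equality exactly for $\phi(n)=cn/(n+1)$. For $p=2$ and $r=3$, the weight of Theorem~\ref{t:infty} is
\[
\frac{2}{\sqrt{10}}\,\frac{(n+1)^{3/2}-2n^{3/2}+(n-1)^{3/2}}{n^2}
=\frac{3}{2\sqrt{10}\,n^{5/2}}\Bigl(1+\frac1{16n^2}+\frac{7}{384n^4}+\dots\Bigr).
\]
\end{example}

The definition of $w_\lambda$ follows the recipe of \cite{KPP18,FKP23}: one restricts a solution of the continuous problem to the integers and reads off the weight from the discrete equation. (The restrictions of the $u_\lambda$ appear as test sequences in \cite{Lia15}.) For $r=p$, every positive solution yields an inequality by the ground state representation \cite{FS08}. For $r>p$, a solution is merely a critical point, and Theorem~\ref{t:range} shows that the recipe can fail. We therefore prove that an extremal exists and then identify it. For $r\le2p$, this is done by passing a multiple of some $u_\mu$ through any two consecutive values of the extremal and following the parameter $\mu$. The argument is given in Section~\ref{s:hardy}. It rests on the monotonicity of $w_\mu/w_\lambda$, which is proved in Section~\ref{s:mono}. The theorems are deduced in Section~\ref{s:proof}.

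\section{Proof of the $(p,r)$-Hardy inequality}\label{s:hardy}

Throughout, $1<p<r<\infty$. We put $\sigma=(r-1)/(p-1)$ and note that
\[
\sigma=1+qa,\qquad r/q=(p-1)(1+a)=r-a-1.
\]
The \emph{combinatorial $p$-Laplacian} of an increasing function $u$ is
\[
\Delta_pu(n)=\bigl(\nabla u(n)\bigr)^{p-1}-\bigl(\nabla u(n+1)\bigr)^{p-1},\qquad n\in\NN.
\]
Given $w\colon\NN\to(0,\infty)$, we call a strictly increasing real function $\phi\in\mathcal D$ a \emph{solution for $w$} if $\Delta_p\phi=w\phi^{r-1}$ on $\NN$. As $\nabla\phi(n)\to0$, this is equivalent to
\begin{equation}\label{e:EL}
\bigl(\nabla\phi(n)\bigr)^{p-1}=\sum_{k\ge n}w(k)\phi(k)^{r-1},\qquad n\in\NN.
\end{equation}
Multiplying by $\nabla\phi(n)$ and summing gives $E(\phi)=\sum w\phi^r$. By the definition of $w_\lambda$, the function $E(u_\lambda)^{-1/p}u_\lambda$ is a solution for $w_\lambda$ of energy $1$. Hence
\begin{equation}\label{e:equality}
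E(u_\lambda)^{r/p}=\sum_{n=1}^\infty w_\lambda(n)u_\lambda(n)^r.
\end{equation}

We first compare $w_\lambda$ with $w^B$. Let $t(x)=(1+(x/\lambda)^a)^{-1}$. Then
\begin{equation}\label{e:t}
u_\lambda=x\,t^{1/a}=\lambda(1-t)^{1/a},\qquad u_\lambda'=t^{1+1/a},\qquad-\frac{u_\lambda''}{u_\lambda'}=(1+a)\frac{1-t}{x}.
\end{equation}
It follows that
\begin{equation}\label{e:ode}
-\bigl((u_\lambda')^{p-1}\bigr)'=\kappa_\lambda x^{a-r}u_\lambda^{r-1},\qquad\text{where }\kappa_\lambda=\frac rq\,\lambda^{-a}.
\end{equation}
Furthermore, $I_\lambda=\int_0^\infty(u_\lambda')^p\,dx$ equals $\frac\lambda a\mathrm B(\frac1a,\frac{r-1}a)$, so that $C=\kappa_\lambda I_\lambda^a$. Therefore,
\begin{equation}\label{e:rho}
w_\lambda=\Bigl(\frac{E(u_\lambda)}{I_\lambda}\Bigr)^a\rho_\lambda\,w^B,\qquad\text{where }\rho_\lambda(n)=\frac{\Delta_pu_\lambda(n)}{\kappa_\lambda n^{a-r}u_\lambda(n)^{r-1}}.
\end{equation}
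We define $w_\infty$ for all $r>p$ by the formula in Theorem~\ref{t:infty} and put $\rho_\infty=w_\infty/w^B$. By the binomial theorem,
\begin{equation}\label{e:series}
\rho_\infty(n)=1+\sum_{k=1}^\infty c_kn^{-2k},\qquad c_k=\frac{2(1-a)(2-a)\cdots(2k-a)}{(2k+2)!},\qquad n\in\NN.
\end{equation}

\begin{lemma}\label{l:weights}
For fixed $\lambda>0$, we have $E(u_\lambda)<I_\lambda$ and $\rho_\lambda(n)=1+O(n^{-2})$. As $\lambda\to\infty$, we have $\rho_\lambda\to\rho_\infty$ and $w_\lambda\to w_\infty$ pointwise.
\end{lemma}
\begin{proof}
Write $u=u_\lambda$. Jensen's inequality gives $E(u)<I_\lambda$. Since $u^{(j)}(x)=O(x^{1-j}u'(x))$ as $x\to\infty$, Taylor's formula shows that $\nabla u(n)$ and $\nabla u(n+1)$ are equal to
\[
u'(n)\Bigl(1\mp\frac{u''(n)}{2u'(n)}+\frac{u'''(n)}{6u'(n)}+O(n^{-3})\Bigr),
\]
respectively. Thus $\Delta_pu(n)=(p-1)u'(n)^{p-1}\bigl(-u''(n)/u'(n)+O(n^{-3})\bigr)$. In view of \eqref{e:t} and \eqref{e:ode}, this means $\rho_\lambda(n)=1+O(n^{-2})$.

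For fixed $n$ and $\lambda\to\infty$ we have $u(n)=n-\lambda^{-a}n^{1+a}/a+O(\lambda^{-2a})$, which yields $\rho_\lambda(n)\to\rho_\infty(n)$. Finally, $u'\le1$ is decreasing, so $E(u)\ge\sum_{n\ge1}u'(n)^p\ge I_\lambda-1$. Hence $E(u)/I_\lambda\to1$.
\end{proof}

The existence of an extremal comes from the strict inequality $E(u_\lambda)<I_\lambda$, by the method of Brezis and Nirenberg \cite{BN83}.

\begin{proposition}\label{p:exist}
Let $w\colon\NN\to(0,\infty)$ be such that $w(n)/w^B(n)\to\vartheta<\infty$. Then
\[
S=\sup\Bigl\{\sum w\abs\phi^r:\ \phi\in\mathcal D,\ E(\phi)=1\Bigr\}
\]
is finite, and it is attained if $S>\vartheta$. Every maximizer is a multiple of a solution for $w$ of energy $S^{-1/a}$.
\end{proposition}
\begin{proof}
For $\phi\in\mathcal D$ let $\phi^*(n)=\sum_{k\le n}\abs{\nabla\phi(k)}$. The piecewise linear extension of $\phi^*$ is at least $\abs{\phi(n)}$ on $[n,n+1]$. So \eqref{e:bliss} gives Liao's inequality $\sum w^L\abs\phi^r\le E(\phi)^{1+a}$. As $w/w^L\to\vartheta$, we get $S<\infty$. We also get
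\[
\limsup_{j\to\infty}\sum w\abs{\psi_j}^r\le\vartheta\limsup_{j\to\infty}E(\psi_j)^{1+a}
\]
whenever $\psi_j\to0$ pointwise with bounded energy.

Take a maximizing sequence $(\phi_j)$ which converges pointwise to some $\phi$, and let $e=E(\phi)\in[0,1]$. The lemma of Brezis and Lieb \cite{BL83} states that $\|f_j\|_s^s-\|f_j-f\|_s^s\to\|f\|_s^s$ if $(f_j)$ is bounded in $L^s$ and converges pointwise to $f$. We apply it to $\nabla\phi_j$ in $\ell^p$ and to $\phi_j$ in $\ell^r(w)$. With $\psi_j=\phi_j-\phi$ we obtain
\[
S\le\sum w\abs\phi^r+\vartheta(1-e)^{1+a}\le Se^{1+a}+\vartheta(1-e)^{1+a}.
\]
If $S>\vartheta$, this forces $e=1$, and $\phi$ is a maximizer.

Now let $\phi$ be any maximizer. Since $\phi^*\ge\abs\phi$ has the same energy and $w>0$, we have $\phi^*=\abs\phi$. So the nonzero increments of $\phi$ have a common argument, and $\phi$ is a multiple of $\phi^*$. Differentiating the quotient $\sum w\abs\psi^r/E(\psi)^{r/p}$ at $\psi=\phi^*$ in the direction of the indicator function of $\{n,n+1,\dots\}$ gives
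\[
S\bigl(\nabla\phi^*(n)\bigr)^{p-1}=\sum_{k\ge n}w(k)\phi^*(k)^{r-1}>0.
\]
Hence $S^{-1/(r-p)}\phi^*$ is a solution, and its energy is $S^{-1/a}$.
\end{proof}

Next we control the growth of solutions. By Lemma~\ref{l:weights} and \eqref{e:series}, each $w_\lambda$ with $0<\lambda\le\infty$ satisfies the assumption of the following lemma for some $\eta$.

\begin{lemma}\label{l:growth}
Suppose that $\sum_{n\ge k}w(n)\le\eta^{p-1}k^{-r/q}$ for all $k\ge2$, and put $\epsilon_0=r^{1/(p-1)}\eta$. Let $\phi$ be a solution for $w$.
\begin{itemize}
\item[(a)] If $k\ge2$, $0<\theta\le1/q$ and $\phi(n)\le Kn^\theta$ for all $n\ge k$, then $\nabla\phi(k)\le\epsilon_0K^\sigma k^{\theta\sigma-1-a}$.
\item[(b)] If $N\ge1$, $\phi(n)\le Kn^{1/q}$ for all $n\ge N$ and $\epsilon_0K^{\sigma-1}\le\epsilon<1/q$, then $\phi(n)\le\phi(N)(n/N)^\epsilon$ for all $n\ge N$.
\item[(c)] The function $\phi$ is bounded.
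\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $c=\theta(r-1)$, so that $r/q-c\ge1/q$. Summation by parts gives
\[
\sum_{n\ge k}w(n)n^c\le\eta^{p-1}\Bigl(k^{c-r/q}+\int_k^\infty cx^{c-1-r/q}\,dx\Bigr)\le r\eta^{p-1}k^{c-r/q}.
\]
Inserting this into \eqref{e:EL} proves (a).

(b) Let $h(n)=\phi(n)n^{-1/q}$. By H\"older's inequality, $h(n)\le\phi(j)n^{-1/q}+(\sum_{k>j}\nabla\phi(k)^p)^{1/p}$ for $n\ge j$. Hence $h(n)\to0$. Fix $k\ge N$ and let $n\ge k$ be a point where $h$ attains its maximum over $\{k,k+1,\dots\}$. If $n\ge2$, then (a), with $\theta=1/q$ and with $h(n)$ in place of $K$, gives
\begin{equation}\label{e:slope}
\nabla\phi(n)\le\epsilon\,\phi(n)/n.
\end{equation}
If we had $n>k$, then $h(n-1)\le h(n)$ would give $\nabla\phi(n)\ge\phi(n)(1-(1-1/n)^{1/q})\ge\phi(n)/(qn)$, contradicting \eqref{e:slope}. So $n=k$, and \eqref{e:slope} holds for every $n>N$. This gives $\phi(n-1)\ge(1-\epsilon/n)\phi(n)\ge(1-1/n)^\epsilon\phi(n)$, and (b) follows.

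(c) Since $h(n)\to0$, part (b) shows that $\phi(n)=O(n^\epsilon)$ for every $\epsilon>0$. By (a) with a small $\theta<a/\sigma$, the sequence $\nabla\phi$ is summable.
\end{proof}

The key to the case $r\le2p$ is the following proposition. Its proof is independent of the rest of this section and is given in Section~\ref{s:mono}.

\begin{proposition}\label{p:mono}
Let $r\le2p$ and $0<\mu<\lambda\le\infty$. Then $\rho_\mu>\rho_\lambda$ on $\NN$, and $w_\mu/w_\lambda$ is strictly decreasing on $\NN$.
\end{proposition}

With its help we determine all solutions.

\begin{proposition}\label{p:unique1}
Let $r\le2p$ and $0<\lambda\le\infty$, and let $\phi$ be a solution for $w_\lambda$. Then $\lambda<\infty$ and $\phi$ is a multiple of $u_\lambda$.
\end{proposition}
\begin{proof}
For $A,B>0$, the function $U(x)=(Ax^{-a}+B)^{-1/a}$, $U(0)=0$, is a positive multiple of $u_\mu$ with $\mu^a=A/B$. Hence
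\[
R_U=\frac{\Delta_pU}{w_\lambda U^{r-1}}
\]
is a positive multiple of $w_\mu/w_\lambda$. By Proposition~\ref{p:mono}, it is strictly decreasing if $\mu<\lambda$, constant if $\mu=\lambda$, and strictly increasing if $\mu>\lambda$.

The function $\phi$ is strictly increasing. As $\nabla\phi$ is strictly decreasing, so is $\phi(n)/n$. Therefore, for each $n\in\NN$, the numbers $A_n,B_n$ defined by
\[
\phi(k)^{-a}=A_nk^{-a}+B_n\qquad\text{for }k=n,\,n+1
\]
are positive. Let $U_n$ and $\mu_n$ be the corresponding function and parameter. Since $U_1=\phi$ at $0,1,2$, we have $R_{U_1}(1)=1$. If $\mu_1=\lambda$, then $R_{U_1}\equiv1$. In this case $U_1$ and $\phi$ solve the same recurrence with the same initial values, so $\phi=U_1$ and we are done. It remains to exclude $\mu_1\ne\lambda$.

\emph{Step 1: Monotonicity of the parameters.} Suppose that $\mu_1<\lambda$. We show by induction that $\mu_n<\lambda$ and $R_{U_n}(n)\le1$ for all $n$. If this holds for $n$, then $R_{U_n}(n+1)<1$, that is, $\Delta_pU_n(n+1)<\Delta_p\phi(n+1)$. As $U_n=\phi$ at $n$ and $n+1$, we infer
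\[
U_n(n+2)>\phi(n+2)=U_{n+1}(n+2).
\]
So the function $U_{n+1}^{-a}-U_n^{-a}=(A_{n+1}-A_n)x^{-a}+B_{n+1}-B_n$ vanishes at $n+1$ and is positive at $n+2$. It is thus strictly increasing, which gives
\[
A_{n+1}<A_n,\qquad B_{n+1}>B_n,\qquad U_{n+1}(n)>\phi(n).
\]
In particular, $\mu_{n+1}<\mu_n$. As $U_{n+1}=\phi$ at $n+1$ and $n+2$, the last inequality yields $\Delta_pU_{n+1}(n+1)<\Delta_p\phi(n+1)$, that is, $R_{U_{n+1}}(n+1)<1$. This completes the induction and shows that $(A_n)$ and $(\mu_n)$ are decreasing.

\emph{Step 2: The limit.} By Lemma~\ref{l:growth}, the limit $L=\lim\phi(n)$ is finite. By \eqref{e:EL},
\begin{equation}\label{e:asym}
\bigl(\nabla\phi(n)\bigr)^{p-1}\sim L^{r-1}\sum_{k\ge n}w_\lambda(k),
\end{equation}
so $n^{1+a}\nabla\phi(n)$ has a positive finite limit. Hence
\[
A_n=\frac{\phi(n)^{-a}-\phi(n+1)^{-a}}{n^{-a}-(n+1)^{-a}}\longrightarrow A=L^{-1-a}\lim_{n\to\infty}n^{1+a}\nabla\phi(n)
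\]
and $B_n\to L^{-a}$. Let $U(x)=(Ax^{-a}+L^{-a})^{-1/a}$. Its parameter is $\mu=\lim\mu_n$, and it satisfies $U(n)\to L$ and $\nabla U(n)\sim AL^{1+a}n^{-1-a}\sim\nabla\phi(n)$. Moreover,
\begin{equation}\label{e:U}
\bigl(\nabla U(n)\bigr)^{p-1}=\sum_{k\ge n}R_U(k)w_\lambda(k)U(k)^{r-1}.
\end{equation}
Comparing this with \eqref{e:asym}, we see that the monotone sequence $R_U$ tends to $1$.

\emph{Step 3: The contradiction.} By Step~1 we have $\mu<\lambda$. So $R_U$ is strictly decreasing, and $R_U>1$ on $\NN$. Also $A_k\ge A$ for all $k$, whence
\[
\phi(n)^{-a}-L^{-a}=\sum_{k\ge n}A_k\bigl(k^{-a}-(k+1)^{-a}\bigr)\ge An^{-a}.
\]
This says that $\phi\le U$. Now \eqref{e:EL} and \eqref{e:U} give $\nabla U>\nabla\phi$ on $\NN$. This is impossible, since both sequences have sum $L$.

If $\mu_1>\lambda$, the same argument applies with the inequalities reversed. Step~1 shows that $R_{U_n}(n)\ge1$ and that $(A_n)$ and $(\mu_n)$ are increasing, and Step~2 is unchanged. Then $R_U<1$ and $\phi\ge U$, so $\nabla U<\nabla\phi$ on $\NN$, which is again impossible.
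\end{proof}

For $r>2p$ we use in addition that the solution obtained from a maximizer has small energy.

\begin{proposition}\label{p:unique2}
Let $r>2p$ and $0<\lambda<\lambda_0$. Then every solution $\phi$ for $w_\lambda$ with $E(\phi)\le1$ is a multiple of $u_\lambda$.
\end{proposition}
\begin{proof}
We have $a>1$. Let $\delta=\lambda^a$ and note that $\delta\sigma\le1/16$. The function $v=u_\lambda/u_\lambda(1)$ increases to $(1+\delta)^{1/a}\le1+\delta$, and $v'(x)\le2\delta x^{-1-a}$. Hence
\[
\nabla v(k)\le2\delta(k-1)^{-1-a}\le4(2\lambda)^ak^{-1-a},\qquad k\ge2.
\]
As $\nabla v\le1$, we have $E(v)\le\sum\nabla v=(1+\delta)^{1/a}$. So the solution $u=E(v)^{-1/p}v$ satisfies
\[
u(1)^{1-\sigma}=E(v)^{a/(p-1)}\le(1+\delta)^{\sigma}\le2.
\]
By \eqref{e:EL} for $u$, we get for $k\ge2$
\[
\Bigl(\sum_{n\ge k}w_\lambda(n)\Bigr)^{1/(p-1)}\le u(1)^{-\sigma}\nabla u(k)=u(1)^{1-\sigma}\nabla v(k)\le8(2\lambda)^ak^{-1-a}.
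\]
Thus Lemma~\ref{l:growth} applies with $\eta=8(2\lambda)^a$. Put $\epsilon=1/(2\sigma)$. Then $\epsilon_0\le\epsilon<1/q$ by the definition of $\lambda_0$. Since $E(\phi)\le1$, we have $\phi(n)\le n^{1/q}$, and part (b) of the lemma improves this to $\phi(n)\le n^\epsilon$. Part (a) then gives $\nabla\phi(k)\le\epsilon k^{-3/2}$ for $k\ge2$. Hence $\phi\le1+2\epsilon=1+1/\sigma$.

Let $f_-$ and $f_+$ be the infimum and the supremum of $\phi/u$ on $\NN$. By the above, $f_+^{\sigma-1}\le2(1+1/\sigma)^{\sigma}\le6$. Comparing \eqref{e:EL} for $\phi$ and for $u$ shows that $\nabla\phi/\nabla u$ takes values in $[f_-^\sigma,f_+^\sigma]$. Each quotient $\phi(n)/u(n)$ is a convex combination of these values, in which $\nabla\phi(1)/\nabla u(1)$ has the coefficient $1/v(n)\ge1-\delta$. Therefore,
\[
f_+-f_-\le\delta\,(f_+^\sigma-f_-^\sigma)\le\delta\sigma f_+^{\sigma-1}(f_+-f_-)\le\tfrac38(f_+-f_-).
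\]
So $\phi/u$ is constant.
\end{proof}

\section{Proof of the monotonicity of $w_\mu/w_\lambda$}\label{s:mono}

In this section we prove Proposition~\ref{p:mono}, so we assume $0<a\le1$. Let $D=-\lambda\,\partial/\partial\lambda$. We split $D\log\rho_\lambda(n)$ into three terms and show that each of them is nonnegative and nonincreasing in $n$.

Fix $\lambda\in(0,\infty)$, and write $u=u_\lambda$ and $m=1+1/a$. With $t$ as in \eqref{e:t} we have $u'=t^m$. The function
\[
g(x)=-\frac{t'(x)}{t(x)}=ax^{a-1}\cdot\frac1{\lambda^a+x^a}
\]
is positive, nonincreasing and convex on $(0,\infty)$, because both factors are when $a\le1$. In particular, $u'$ is log-convex. Hence so is
\[
d(y)=u(y+1)-u(y)=\int_0^1u'(y+s)\,ds,\qquad y\ge0.
\]
We put $\xi=t(y)$ and $\zeta=t(y+1)$, so that $d'=\zeta^m-\xi^m<0$. We consider three means of $t$ over $[y,y+1]$, namely
\[
M_1(y)=\frac{\int_\zeta^\xi s^m\,ds}{\int_\zeta^\xi s^{m-1}\,ds},\qquad
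M_2(y)=\frac1{d(y)}\int_y^{y+1}t\,u'\,dx,\qquad M_3(y)=d(y)^{1/m}.
\]
From $(M_2d)'=\zeta^{m+1}-\xi^{m+1}=(1+1/m)M_1d'$ we obtain
\begin{equation}\label{e:M2}
M_2'=\frac{d'}{d}\Bigl(\bigl(1+\tfrac1m\bigr)M_1-M_2\Bigr).
\end{equation}
Let $F=d^{p-1}$, so that $\Delta_pu(n)=F(n-1)-F(n)$. We write $\langle\,\cdot\,\rangle_n$ for the average over $[n-1,n]$ with respect to the positive measure $-F'(y)\,dy$.

\begin{lemma}\label{l:split}
For all $n\in\NN$,
\[
D\log\rho_\lambda(n)=(1+2a)\langle M_1-M_2\rangle_n+(r-1)\langle M_2-M_3\rangle_n+(r-1)\bigl(\langle M_3\rangle_n-t(n)\bigr).
\]
\end{lemma}
\begin{proof}
We have $D\log t=a(t-1)$. Hence $D\log u=t-1$ and $Du'=(1+a)(t-1)u'$. This gives $DF=(p-1)(1+a)(M_2-1)F$. Differentiating in $y$ and using \eqref{e:M2}, we find
\begin{align*}
(DF)'&=(1+a)\Bigl((p-1)(M_2-1)+\bigl(1+\tfrac1m\bigr)M_1-M_2\Bigr)F'\\
&=\Bigl((1+2a)(M_1-M_2)+(r-1)M_2-(r-1-a)\Bigr)F'.
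\end{align*}
Integration over $[n-1,n]$ shows that $D\log\Delta_pu(n)$ is the average $\langle\,\cdot\,\rangle_n$ of the last bracket. It remains to subtract $D\log(\kappa_\lambda u(n)^{r-1})=a+(r-1)(t(n)-1)$.
\end{proof}

We treat the three terms in turn.

\begin{lemma}\label{l:first}
The function $M_1-M_2$ is nonnegative and nonincreasing on $[0,\infty)$.
\end{lemma}
\begin{proof}
By continuity we may assume $y>0$, so that $0<\zeta<\xi<1$. For a smooth positive function $\omega$ on $(0,1)$, let $Z=\int_\zeta^\xi\omega\,ds$ and $M=Z^{-1}\int_\zeta^\xi s\,\omega\,ds$, viewed as functions of $(\xi,\zeta)$. The mean $M_1$ corresponds to the increasing function $\omega(s)=s^{1/a}$. As $u=\lambda(1-t)^{1/a}$, the mean $M_2$ corresponds to the nonincreasing function $\omega(s)=(1-s)^{1/a-1}$. In particular, $M_1\ge(\xi+\zeta)/2\ge M_2$.

In general, $\partial_\xi M=\omega(\xi)(\xi-M)/Z$. If $\omega$ is nondecreasing, then
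\[
\frac{Z^2}2=\int_\zeta^\xi\omega(s)\int_s^\xi\omega(s')\,ds'\,ds\le\omega(\xi)\int_\zeta^\xi(\xi-s)\omega(s)\,ds=Z^2\,\partial_\xi M.
\]
Thus $\partial_\xi M_1\ge1/2$ and, by reflection, $\partial_\zeta M_2\ge1/2$. Translating and dilating the interval $[\zeta,\xi]$ gives
\[
(\partial_\xi+\partial_\zeta)M=1+\Cov\Bigl(s,\frac{\omega'}{\omega}\Bigr),\qquad
(\xi\partial_\xi+\zeta\partial_\zeta)M=M+\Cov\Bigl(s,\frac{s\omega'}{\omega}\Bigr),
\]
where the covariances are taken with respect to $\omega\,ds/Z$. For $M_2$, both $\omega'/\omega$ and $s\omega'/\omega$ are nonincreasing, so both covariances are nonpositive. For $M_1$, the second covariance vanishes. Consequently $\partial_\xi M_2\le1-\partial_\zeta M_2\le1/2$, and $\Phi=M_1-M_2$ satisfies
\[
\partial_\xi\Phi\ge0,\qquad(\xi\partial_\xi+\zeta\partial_\zeta)\Phi\ge\Phi\ge0.
\]
Since $\xi'=-g(y)\xi$ and $\zeta'=-g(y+1)\zeta$, we conclude that
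\[
-\frac{d\Phi}{dy}=\bigl(g(y)-g(y+1)\bigr)\,\xi\,\partial_\xi\Phi+g(y+1)\,(\xi\partial_\xi+\zeta\partial_\zeta)\Phi\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:second}
The function $M_2-M_3$ is positive and strictly decreasing on $[0,\infty)$.
\end{lemma}
\begin{proof}
Jensen's inequality gives $\int_y^{y+1}t^{m+1}\,dx>d(y)^{1+1/m}$, that is, $M_2>M_3$. By \eqref{e:M2} and Lemma~\ref{l:first},
\[
(M_2-M_3)'=\frac{d'}{d}\Bigl(\bigl(1+\tfrac1m\bigr)(M_1-M_2)+\tfrac1m(M_2-M_3)\Bigr)<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:third}
The sequence $\langle M_3\rangle_n-t(n)$ is nonnegative and nonincreasing.
\end{lemma}
\begin{proof}
As $t$ is positive and decreasing, it suffices to show that $\langle M_3\rangle_n/t(n)$ is at least $1$ and nonincreasing. Let $\ell_n=\frac12\log\bigl(d(n-1)/d(n)\bigr)$. The substitution $d(y)=\sqrt{d(n-1)d(n)}\,e^\theta$ gives
\[
\frac{\langle M_3\rangle_n}{t(n)}=\biggl(\frac{d(n-1)d(n)}{u'(n)^2}\biggr)^{1/(2m)}\cdot\frac{\int_0^{\ell_n}\cosh\bigl((p-1+\frac1m)\theta\bigr)\,d\theta}{\int_0^{\ell_n}\cosh\bigl((p-1)\theta\bigr)\,d\theta}.
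\]
The quotient of the two integrands is at least $1$ and increasing in $\theta$, and $\ell_n$ is nonincreasing since $d$ is log-convex. So the second factor has the two required properties.

For the first factor let $H=\log u'$. For $x\ge1$ and $0\le s<1$ put
\[
\alpha_s(x)=\frac{H(x-s)+H(x+s)}2-H(x),\qquad\beta_s(x)=\frac{H(x-s)-H(x+s)}2.
\]
Then $u'(x\mp s)/u'(x)=\exp(\alpha_s\pm\beta_s)$. After symmetrizing in $s$ and $s'$ we obtain
\[
\frac{d(x-1)d(x)}{u'(x)^2}=\int_0^1\!\!\int_0^1e^{\alpha_s(x)+\alpha_{s'}(x)}\cosh\bigl(\beta_s(x)-\beta_{s'}(x)\bigr)\,ds\,ds'.
\]
Since $H'=-mg$ is nondecreasing and concave, $\alpha_s$ is nonnegative and nonincreasing in $x$. For $s\ge s'$, the same is true of
\[
\beta_s(x)-\beta_{s'}(x)=\frac m2\int_{s'}^s\bigl(g(x-\theta)+g(x+\theta)\bigr)\,d\theta.
\]
Hence the double integral is at least $1$ and nonincreasing in $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mono}]
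Averages of a (strictly) decreasing function over consecutive intervals are (strictly) decreasing. So Lemmas~\ref{l:split}--\ref{l:third} show that $G_\lambda(n)=D\log\rho_\lambda(n)$ is positive and strictly decreasing in $n$. For $0<\mu<\lambda<\infty$ we have
\[
\log\frac{\rho_\mu(n)}{\rho_\lambda(n)}=\int_\mu^\lambda G_\nu(n)\,\frac{d\nu}\nu,
\]
and this extends to $\lambda=\infty$ by Lemma~\ref{l:weights}. Thus $\rho_\mu/\rho_\lambda$ is larger than $1$ and strictly decreasing. By \eqref{e:rho}, it is a positive multiple of $w_\mu/w_\lambda$.
\end{proof}

\section{Proof of Theorems~\ref{t:main}, \ref{t:infty} and \ref{t:range}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We apply Proposition~\ref{p:exist} to $w_\lambda$. By Lemma~\ref{l:weights} and \eqref{e:equality},
\[
\vartheta=\bigl(E(u_\lambda)/I_\lambda\bigr)^a<1\le S.
\]
So a maximizer exists, and every maximizer is a multiple of a solution of energy $S^{-1/a}\le1$. By Propositions~\ref{p:unique1} and~\ref{p:unique2}, it is a multiple of $u_\lambda$. Hence $S=1$ by \eqref{e:equality}, which proves the inequality and identifies the cases of equality. As $u_\lambda>0$ on $\NN$, any larger weight violates \eqref{e:main} at $\phi=u_\lambda$.

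Now let $\lambda^a=p-1$ and $r\downarrow p$. Then $u_\lambda(1)^a=1/q$ and $\kappa_\lambda=1+a$, and
\[
v(n)=\frac{u_\lambda(n)}{u_\lambda(1)}=\Bigl(\frac1p+\frac{n^{-a}}q\Bigr)^{-1/a}\longrightarrow n^{1/q}.
\]
Hence $\Delta_pv/v^{r-1}\to w^{FKP}$ pointwise. By homogeneity, $w_\lambda=E(v)^a\Delta_pv/v^{r-1}$. Finally,
\[
1\le E(v)^a\le q^pI_\lambda^a=\frac{q^pC}{1+a},
\]
and $C\to q^{-p}$ by Stirling's formula. So $w_\lambda\to w^{FKP}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infty}]
Here $0<a<1$, so the coefficients in \eqref{e:series} are positive. By Theorem~\ref{t:main} and Lemma~\ref{l:weights}, the function $w_\infty$ is a pointwise limit of $(p,r)$-Hardy weights, hence it is one itself. Equality for some $\phi\ne0$ would give a solution for $w_\infty$ by Proposition~\ref{p:exist}. This is excluded by Proposition~\ref{p:unique1}.

To prove optimality, let $W\ge w_\infty$ be a $(p,r)$-Hardy weight. We use \eqref{e:equality} together with $w_\lambda\le\rho_\lambda w^B$, $\rho_\lambda\ge\rho_\infty$ and $u_\lambda(n)\le n$ to obtain
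\[
\sum_{n=1}^\infty(W-w_\infty)(n)\,u_\lambda(n)^r\le\sum_{n=1}^\infty(w_\lambda-w_\infty)(n)\,u_\lambda(n)^r\le C\sum_{n=1}^\infty(\rho_\lambda-\rho_\infty)(n)\,n^a.
\]
For $\lambda\ge1$, Proposition~\ref{p:mono} and Lemma~\ref{l:weights} give $0\le\rho_\lambda-\rho_\infty\le\rho_1-\rho_\infty=O(n^{-2})$. As $a<1$, the right hand side tends to $0$ for $\lambda\to\infty$ by dominated convergence. Since $u_\lambda(n)\to n$, we conclude that $W=w_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
(a) Here $a>1$. Suppose that $w_\lambda$ is a $(p,r)$-Hardy weight for arbitrarily large $\lambda$. Then so is $w_\infty$ by Lemma~\ref{l:weights}. Let $u=u_1$, $I=I_1$ and
\[
f(x)=x^{a-r}u(x)^r=x^a(1+x^a)^{-r/a}.
\]
By \eqref{e:ode} we have $I=\frac rq\int_0^\infty f\,dx$, and thus $I^{1+a}=C\int_0^\infty f\,dx$. Testing \eqref{e:main} with $\phi(n)=u(nh)/h$ for $h>0$ gives
\begin{equation}\label{e:test}
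\biggl(h\sum_{n=1}^\infty\Bigl(\frac1h\int_{(n-1)h}^{nh}u'\,dx\Bigr)^p\biggr)^{1+a}\ge Ch\sum_{n=1}^\infty\rho_\infty(n)f(nh).
\end{equation}
We expand both sides as $h\to0$. On each interval $[(n-1)h,nh]$, consider the mean of $(u')^p$ minus the $p$-th power of the mean of $u'$. Divided by $h^2$, this defines a nonnegative step function which converges pointwise to $\frac{p(p-1)}{24}(u')^{p-2}(u'')^2$. By Fatou's lemma and \eqref{e:t}, the left hand side of \eqref{e:test} is at most
\[
\Bigl(I-\frac{p(p-1)(1+a)^2}{24}J_1h^2+o(h^2)\Bigr)^{1+a},\qquad J_1=\int_0^\infty\frac{x^{2a-2}\,dx}{(1+x^a)^{2+r/a}}.
\]
On the right hand side, $f$ and $f'$ vanish at $0$ and at $\infty$, and $f''$ is integrable. The Euler--Maclaurin formula, with the Bernoulli polynomial $B_2$ of mean zero, and the Riemann--Lebesgue lemma give
\[
h\sum_{n=1}^\infty f(nh)-\int_0^\infty f\,dx=-\frac{h^2}2\int_0^\infty B_2(\{x/h\})f''(x)\,dx=o(h^2).
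\]
Moreover, $n^2(\rho_\infty(n)-1)\to c_1=(a-1)(a-2)/12$ by \eqref{e:series}. By dominated convergence, the right hand side of \eqref{e:test} equals
\[
C\Bigl(\int_0^\infty f\,dx+c_1J_2h^2+o(h^2)\Bigr),\qquad J_2=\int_0^\infty\frac{x^{a-2}\,dx}{(1+x^a)^{r/a}}.
\]
Comparing the terms of order $h^2$ yields $p(1+a)^2J_1/24+c_1J_2\le0$. Both integrals are beta integrals, and
\[
\frac{J_1}{J_2}=\frac{\mathrm B\bigl(2-\frac1a,\frac{r+1}a\bigr)}{\mathrm B\bigl(1-\frac1a,\frac{r+1}a-1\bigr)}=\frac{(a-1)(r+1-a)}{r(r+a)}.
\]
So the condition becomes $(1+a)(r+1-a)\le2(2-a)(r+a)$. With $b=a-1$, it reads
\[
3pb\,(2+b)\le2+2b-b^2.
\]
Since $pb=r-2p\ge3/8$, this implies $b^2-\frac78b+\frac14\le0$, which holds for no real $b$.

(b) If $w_\lambda$ is a $(p,r)$-Hardy weight, then the choice $\phi(n)=\min\{n,2\}$ gives $w_\lambda(2)\le2^{-r/q}$. Fix $p$ and $\lambda\in(1/2,1)$, and let $r\to\infty$. Then $u_\lambda(1)$ and $u_\lambda(2)$ tend to $\lambda$, while $\nabla u_\lambda(2)\sim\lambda^{1+a}/a$ and $\nabla u_\lambda(3)=o(\nabla u_\lambda(2))$. Using $E(u_\lambda)\ge u_\lambda(1)^p$, we find
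\[
\liminf_{r\to\infty}w_\lambda(2)^{1/a}\ge\lambda^{p-1}>2^{1-p}=\lim_{r\to\infty}\bigl(2^{-r/q}\bigr)^{1/a}.
\]
Hence the bound on $w_\lambda(2)$ is violated for all large $r$.
\end{proof}

\end{document}
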